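# Selective coupling of mechanics to a single nuclear spin at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acoustic pulses can control a nuclear spin through a silicon vacancy (SiV) centre in diamond. Because the SiV has spin 1/2, the resonances of different nuclei coincide to first order, and crosstalk limited the first demonstration to a fidelity of 0.91. Here, we show theoretically that retiming the pulses removes this limit without radio-frequency fields. Our sequence rejects every nucleus whose transverse hyperfine coupling differs from that of the target by at least $\delta$, in a time that does not grow with the magnetic field. At high field, its error falls as $e^{-2\delta T}$ with the gate duration $T$. We prove that for closely spaced couplings no $\pi$-pulse sequence has a better exponent, and that arbitrary driving gains at most a factor of $\pi/2$. We also give explicit error bounds at finite field, including one for storing a single-phonon state in the nucleus.

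---

Phonons can link very different quantum systems, while nuclear spins can store quantum states for seconds [1]. Maity *et al.* connected the two by driving an SiV centre with surface acoustic waves, and thereby controlling a nearby $^{13}$C spin [2]. Faster acoustic driving [3] and coupling of an SiV to a mechanical resonator [4] have followed. The initialization and readout fidelity in Ref. [2] was limited to 0.91 because other nuclei responded to the same pulses.

This difficulty is common to spin-1/2 centres [5–7]. Decoupling gates [8] select a nucleus by its mean precession frequency. For these centres it differs from the Larmor frequency $f_\text{L}$ only by $A_\perp^2/8f_\text{L}$, where $A_\perp$ is the transverse hyperfine coupling. Shaped sequences [9, 10] sharpen the resonance but must still resolve this shift, which vanishes at high field. Numerical optimization gives good gates once the nuclei have been characterized [11–13]. Radio-frequency (RF) driving selects nuclei by their parallel coupling $A_\parallel$ [1, 6, 14, 15], but the control is then no longer mechanical.

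In this work, we select a nucleus by the rate at which the pulses rotate it, which is of first order in $A_\perp$. This rate has been proposed as a fingerprint for sensing [16]. Selection by drive strength is also established in magnetic resonance imaging [17] and composite gates [18], and we borrow their polynomial design methods [17–20]. Our contributions are a realization of such a filter as an electron–nuclear gate made only of electron $\pi$-pulses, an error bound that needs no rotating-wave approximation for the nuclei, and a matching bound on all competing sequences.

We use the hyperfine model of Ref. [2],

$$
\mathcal H=\frac{\hbar\omega}{2}\sum_j\left[Z_j+Z_e\,(x_jZ_j+y_jX_j)\right],\qquad x_j=\frac{A_{\parallel,j}}{2f_\text{L}},\quad y_j=\frac{A_{\perp,j}}{2f_\text{L}}\ge0. \tag{1}
$$

Here $\omega=2\pi f_\text{L}$, the operators $X,Y,Z$ are Pauli matrices, and $e$ labels the SiV. The target is $j=0$ and the other nuclei are spectators. We assume $\rho_j=(x_j^2+y_j^2)^{1/2}\le1/4$ and treat acoustic pulses as instantaneous and perfect.

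The desired gate is the conditional $\pi/2$-rotation $G=\exp(i\pi Z_eX_0/4)$, up to known rotations about $z$. Its error $E$ is one minus the entanglement fidelity on the SiV and target, with the spectators unpolarized.

The building block lasts one Larmor period and contains two acoustic $\pi$-pulses:

$$
\frac{\pi/2-\psi}{\omega}\;-\;\mathcal R^\pi\;-\;\frac{\pi}{\omega}\;-\;\mathcal R^\pi\;-\;\frac{\pi/2+\psi}{\omega},\qquad \psi=\arccos\frac\pi4 .
$$

It rotates each nucleus by an angle $\theta_j$ that is exactly the same for both initial states of the SiV. This angle defines an effective coupling $\tilde A_j=f_\text{L}\theta_j/2=A_{\perp,j}[1+O(\rho_j^2)]$. The offset $\psi$ cancels the leading tilt of the rotation axes for all nuclei at once. For either SiV state, the axis lies within an angle

$$
\lambda_j\le y_j\left(0.43|x_j|+2.4\rho_j^2\right) \tag{2}
$$

of the equator. The azimuths for the two SiV states differ by $\pi\pm2\mu_j$, where $\mu_j=\psi|x_j|+O(\rho_j^2)$. Exact expressions are given in Methods.

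A step consists of $n$ blocks, and the gate consists of $2N$ steps separated by delays. Each delay is shorter than a Larmor period. During it, the SiV is flipped with a pulse spacing of at most $h\le1/(2\omega)$, so that all nuclei precess almost freely. The central delay reverses the sense of rotation, so the second half of the gate would simply undo the first. The other delays spoil this cancellation only near a chosen rotation rate.

Our main result is as follows. Suppose that $|\tilde A_j-\tilde A_0|\ge\delta$ for every spectator, with $0<\delta\le\tilde A_0$. Choose $0<\epsilon\le0.05$ and a positive integer $n$ with $n(\max_j\tilde A_j+\delta)\le\pi f_\text{L}/2$, and set

$$
w=\frac{2n\delta}{f_\text{L}},\qquad N=\left\lceil\frac{\ln(3/\epsilon)}{w}\right\rceil,\qquad K=2+\sqrt{N(1.1w+2.1\epsilon^2)} .
$$

Then there are delays, computed without knowing the individual spectator couplings, for which

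$$
T<\frac{2N(n+1)}{f_\text{L}}\le\left(1+\frac1n\right)\frac{\ln(3/\epsilon)}{\delta}+\frac{2(n+1)}{f_\text{L}}, \tag{3}
$$

$$
E\le\bar E=\left(\frac{\mu_0}{\sqrt2}+\nu_0\right)^2+\sum_{j\ge1}(\epsilon_j+\nu_j)^2 . \tag{4}
$$

Here $\epsilon_j\le\epsilon$ is the leakage of the filter, and

$$
\nu_j=K\lambda_j+y_j(\omega h)^2(0.15K+0.4N\rho_j) \tag{5}
$$

is the finite-field correction. Both vanish linearly with $A_{\perp,j}$, so the sum converges for a dipolar bath.

The tilt error $K\lambda_j$ does not accumulate with the number of blocks: as long as $N\epsilon^2\lesssim1$, the factor $K$ grows only as $\sqrt{\ln(1/\epsilon)}$. The second term of Eq. (5) is controlled by the pulse spacing. Raising the field reduces both terms without lengthening the gate, whereas it slows gates that rely on the frequency shift.

Next, we show that this speed is optimal. Consider any protocol made of arbitrary driving of the SiV and arbitrary RF fields common to the nuclei. Suppose that its error is at most $E_*$ for every single spectator with $A_\parallel=A_{\parallel,0}$ and $\delta\le|A_\perp-A_{\perp,0}|\le\Delta$, where $\delta<\Delta\le A_{\perp,0}$. Then, at any field,

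$$
\pi\delta T\ge\eta\ln\frac1{E_*}-\ln4,\qquad \eta=\frac2\pi\arccos\frac\delta\Delta . \tag{6}
$$

For $\pi$-pulse sequences in the limit $f_\text{L}\to\infty$, the factor $\pi$ on the left can be replaced by 2.

In the same limit, take $n\propto\sqrt{f_\text{L}}$ and fixed $\omega h$ in our sequence. Then $\mu_0,\nu_j\to0$ and $\tilde A_j\to A_{\perp,j}$, and we may put $\epsilon^2=E_*$. For $E_*\le0.0025$, the shortest possible high-field $\pi$-pulse gate therefore obeys

$$
\eta\ln\frac1{E_*}-\ln4\;\le\;2\delta T_\text{min}\;\le\;\ln\frac1{E_*}+\ln9 . \tag{7}
$$

For closely spaced couplings, $\delta/\Delta\to0$ and $\eta\to1$, and the two sides differ only by a constant. Equation (6) shows that more general driving can improve the exponent by at most $\pi/2$.

We now evaluate the bounds for the target of Ref. [2], with $\{A_\parallel,A_\perp\}=\{0.11,0.33\}$ MHz and $f_\text{L}=1.4$ MHz. The main text of that work does not list the couplings of its weaker parasitic spin. We assume that they lie anywhere in $|A_\parallel|,A_\perp\le0.20$ MHz. With $\delta=0.125$ MHz, $n=4$, $\epsilon=0.01$ and $h=25$ ns, Eqs. (3) and (4) give

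$$
T<58\ \mu\text{s},\qquad E<2.2\times10^{-3}.
$$

Each further spectator in this region adds less than $10^{-3}$.

Two such gates, combined with SiV rotations, exchange the populations of the SiV and the target. The nuclear initialization fidelity at the end of this sequence is at least $1-4\bar E>0.99$. In the same type of model, with one parasitic spin, the sequence of Ref. [2] is limited to 0.91.

For comparison, a periodic sequence must resolve a shift of 6.2 kHz to reject a spectator with $A_\perp=0.20$ MHz. To leading order, the envelope of its crosstalk is $[(0.20/0.33)/(4T\times6.2\text{ kHz})]^2$, which reaches $10^{-3}$ only at $T\approx0.8$ ms. In general, the frequency difference to be resolved rises from about $A_\perp\delta/4f_\text{L}$ to the order of $\delta$. The factor $4f_\text{L}/A_\perp$ is 17 for Ref. [2] and about 60 for the most strongly coupled nucleus of Ref. [7].

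The same pair of gates writes a mechanical quantum state into the nucleus. Let a resonant mode at zero temperature hold any superposition of zero and one phonon. Let its coupling to the SiV be $g$ and its energy decay rate $\Gamma<2g$. Rapid pulses can preserve this coupling while cancelling the hyperfine interaction, as in Refs. [21, 22]. We assume that the SiV and target start in $|{\downarrow}\rangle$ and that the mode is decoupled during the nuclear gates. In the limit of rapid pulses, the state reaches the nucleus with a fidelity $\mathcal F$ that satisfies

$$
\sqrt{1-\mathcal F}\le\sqrt{\frac{\pi\Gamma}{2g}}+2\sqrt{\bar E}. \tag{8}
$$

The values $g/2\pi\approx0.3$ MHz [4] and $\Gamma/2\pi=13$ kHz [23], reported for different devices, give $\pi\Gamma/2g\approx0.07$. Mechanical loss would then dominate this bound.

In conclusion, we construct an acoustic gate that isolates one nuclear spin from an uncharacterized bath at first order in the hyperfine coupling, with the best possible error exponent for $\pi$-pulse control. These results are analytical, and no experiment or simulation is reported. The bounds omit pulse errors, finite pulse lengths, nuclear–nuclear coupling and decoherence from other sources. The example uses up to 580 pulses, so it requires short and accurate ones. Nuclei with equal $\tilde A$ are not distinguished, and RF selection by $A_\parallel$ remains useful for them. Since only Eq. (1) is used, the results also apply to microwave control of other spin-1/2 centres.

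## Methods

### Nuclear rotation in one block

We drop the index $j$ and write $\boldsymbol\sigma=(X,Y,Z)$. Norms of matrices are operator norms unless stated otherwise. For the initial SiV state $Z_e=s=\pm1$, the nucleus alternates between the Hamiltonians $\hbar\omega r_\pm\mathbf n_\pm\cdot\boldsymbol\sigma/2$, where $\mathbf n_\pm$ are unit vectors and $r_\pm\mathbf n_\pm=(\pm y,0,1\pm x)$.

Every block and delay has an even number of pulses and spends equal times in the two SiV states. A static SiV detuning therefore cancels, and the pulses leave only a known $z$-rotation of the SiV.

Take $s=+1$, and put $p=\pi r_+/2$ and $q=\pi r_-/2$. Write $\mathbf n_-=\mathbf n_+\cos\gamma+\mathbf m\sin\gamma$, with $\mathbf m=(-1-x,0,y)/r_+$ and $\sin\gamma=2y/(r_+r_-)$. The block is the standard symmetric unit [8],

$$
e^{-ip\,\mathbf n_+\cdot\boldsymbol\sigma/2}\,e^{-iq\,\mathbf n_-\cdot\boldsymbol\sigma}\,e^{-ip\,\mathbf n_+\cdot\boldsymbol\sigma/2},
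$$

conjugated by a rotation through $r_+\psi$ about $\mathbf n_+$. Multiplying out gives $-\cos(\theta/2)-i\mathbf v\cdot\boldsymbol\sigma$, where

$$
\begin{aligned}
\cos(\theta/2)&=\sin p\sin q\cos\gamma-\cos p\cos q,\\
\mathbf v&=v_n\mathbf n_++v_m\left[\mathbf m\cos(r_+\psi)-\hat{\mathbf y}\sin(r_+\psi)\right],\\
v_n&=\sin(p+q)-(1-\cos\gamma)\cos p\sin q,\qquad v_m=\sin q\sin\gamma .
\end{aligned} \tag{9}
$$

The block for $s=-1$ follows by replacing $x$ with $-x$ and conjugating by $Z$. This exchanges $p$ and $q$, so $\theta$ is unchanged. The azimuth $\kappa$ of the axis $-\mathbf v$ obeys $\sin\kappa=v_m\sin(r_+\psi)/(|\mathbf v|^2-v_z^2)^{1/2}$, and $\mu=|\kappa(x)-\kappa(-x)|/2$.

To bound the tilt, expand Eq. (9) in $y$. This gives $v_z=c(x)y^2+O(y^4)$, with

$$
c(x)=-\frac{\pi}{2(1-x^2)}+\frac{\sin\pi x}{(1-x^2)^2}+\frac{2\cos(\pi x/2)\cos[(1+x)\psi]}{(1+x)(1-x^2)} .
$$

Our choice of $\psi$ makes $c(0)=0$ and $c'(0)=\pi/2-2\psi\sin\psi\approx0.7445$.

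The remainders are bounded by the Dyson series in $y$. Measure time in units of $1/\omega$, let $\chi(t)=\pm1$ be the SiV state, and let $J(t)=\int_0^t\chi$. Only even orders contribute to the diagonal. Up to sign and complex conjugation, the second order is

$$
\frac{y^2}{4}\iint_{0<t'<t<2\pi}\chi(t)\chi(t')\,e^{i(t-t')+ix[J(t)-J(t')]}\,dt'\,dt .
$$

The triangle wave $J$ has variance $\pi^2/12$. Differentiating twice in $x$ thus gives $|c''|\le\frac14\cdot2\pi^2\cdot\frac{\pi^2}{6}=\pi^4/12$. The higher orders sum to at most $\cosh\pi y-1-(\pi y)^2/2\le4.15y^4$. Hence

$$
|v_z|\le y^2(0.745|x|+4.15\rho^2).
$$

Since $|r_--1|\le\rho$ and $r_+r_-\le1+\rho^2$, we also have

$$
|\mathbf v|\ge v_m\ge\frac{2y\cos(\pi\rho/2)}{1+\rho^2}\ge1.739y .
$$

The tilt is $\arcsin(|v_z|/|\mathbf v|)$, which gives Eq. (2).

For an upper bound on $\theta$, we may take $x\ge0$. Then $\mathbf n_+$ is within an angle $y$ of the pole and $\lambda\le0.26y$, so $v_m\ge|\mathbf v|\cos(1.26y)$. Using $r_+r_-\ge1-x^2+y^2$, we obtain

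$$
\frac{2y\cos(\pi\rho/2)}{1+\rho^2}\le\sin\frac\theta2\le\frac{2y}{1-x^2}. \tag{10}
$$

In particular, both $|\mathbf v|$ and $v_m$ equal $2y[1+O(\rho^2)]$. This gives the stated expansions of $\tilde A$ and $\mu$.

### Decoupled delays

A delay of length $2\phi/\omega$, with $0\le\phi<\pi$, should implement $Z_\phi=e^{-i\phi Z}$. Other angles are reduced modulo $\pi$, which changes only an overall sign. We divide the delay into $\phi/u$ equal cycles, with $u\le\omega h\le1/2$. Each cycle has intervals $u/2,\,u,\,u/2$, in units of $1/\omega$, separated by $\pi$-pulses.

The frame $\exp[-iJ(t)(xZ+yX)/2]$ returns to the identity after each cycle. By the Rodrigues rotation formula, the generator in this frame is

$$
\frac Z2+\frac{y\sin(\rho J)}{2\rho}\,Y+H_2,\qquad\|H_2\|\le\frac{y\rho J^2}{4}.
$$

Over one cycle, $J$ is odd about $t=u$, and

$$
\int|J|\,dt=\frac{u^2}{2},\qquad\int J^2dt=\frac{u^3}{6},\qquad\int|J|\,|t-u|\,dt=\frac{u^3}{4}.
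$$

Dropping $H_2$ changes the cycle propagator $C$ by at most $y\rho u^3/24$. We expand in the $Y$ term, whose integrated norm is at most $\ell=yu^2/4$. Its coefficient has zero mean, so the first order is at most $yu^3/8$. Therefore

$$
\begin{aligned}
|C_{12}|&\le yu^3/8+(\sinh\ell-\ell)+y\rho u^3/24\le0.136\,yu^3,\\
|C_{11}-e^{-iu}|&\le(\cosh\ell-1)+y\rho u^3/24\le0.058\,y\rho u^3 .
\end{aligned}
$$

The matrix $C$ is symmetric, being a palindromic product of symmetric matrices. It therefore has the same off-diagonal elements as $C'=\exp[-iu(Z\cos\zeta+X\sin\zeta)]$ for some $|\zeta|\le0.15yu^2$. Comparing the diagonals gives

$$
\|C-C'\|\le0.058\,y\rho u^3+u\zeta^2/2\le y\rho u^3/16 .
$$

Moreover, $\|C'^{\,\phi/u}-Z_\phi\|\le|\zeta\sin\phi|$. There are fewer than $\pi/u$ cycles, so the delay differs from $Z_\phi$ by at most

$$
y(\omega h)^2\left(0.15|\sin\phi|+0.2\rho\right). \tag{11}
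$$

### Design of the sequence

Let $\Theta=n\theta$ be the rotation angle per step, and let $S=e^{-i\Theta X/2}$. Our hypotheses give $w\le\Theta_0\le\pi-w$. They also place every spectator at least $w$ from $\pm\Theta_0$, modulo $2\pi$.

With $\mathsf T_{2N}$ the Chebyshev polynomial, define the Dolph window [20] and the desired spin-flip amplitude:

$$
D(\Theta)=\frac{\mathsf T_{2N}\big(\cos(\Theta/2)/\cos(w/2)\big)}{\mathsf T_{2N}\big(1/\cos(w/2)\big)},\qquad
\beta(\Theta)=\frac{D(\Theta-\Theta_0)-D(\Theta+\Theta_0)}{\sqrt2\,[1-D(2\Theta_0)]}.
$$

The function $\beta$ is an odd trigonometric polynomial of degree at most $N$, and $\beta(\Theta_0)=1/\sqrt2$.

We have $|D|\le1$ everywhere. Because $\sec t\ge\cosh t$, we also have $|D|\le1/\cosh(Nw)\le2\epsilon/3$ at distances of at least $w$ from zero. Thus $|\beta|\le0.98\epsilon$ outside the two disjoint intervals of half-width $w$ around $\pm\Theta_0$, and $|\beta|\le1/\sqrt2+\epsilon$ inside them. We define $\epsilon_j=\arcsin|\beta(\Theta_j)|\le\epsilon$.

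Since $1+\beta>0$, the Fejér–Riesz theorem gives a polynomial $F$ of degree at most $N$ with $|F(z)|^2=1+\beta(\Theta)$ at $z=e^{i\Theta}$. It has no zeros in the closed unit disc, and $F(0)>0$. Write $F=a-ib$, where $a$ and $b$ have real coefficients. Evaluating at $z$ and $\bar z$ gives $|a\mp ib|^2=1\pm\beta$, so that

$$
|a|^2+|b|^2=1,\qquad 2\,\mathrm{Im}(\bar ab)=\beta . \tag{12}
$$

We now apply the Shinnar–Le Roux recursion [19]. Use the basis in which $(X,Y,Z)$ are represented by $(\sigma_z,\sigma_x,\sigma_y)$. There, $S=z^{-1/2}\mathrm{diag}(1,z)$ and $Z_\phi$ is a real rotation by $\phi$.

For a pair of degree at most $k\ge1$, the coefficient of $z^k$ in $|a|^2+|b|^2=1$ shows that the constant and top coefficient vectors are orthogonal. Let $\phi$ be the polar angle of the constant vector. Then

$$
(a,b)^{\mathsf T}=Z_\phi\,\mathrm{diag}(1,z)\,(a',b')^{\mathsf T},
$$

where $(a',b')$ is a normalized real pair of degree at most $k-1$ with a nonzero constant vector. The first angle is zero, because $b(0)=0$. Iterating yields angles $\phi_1,\dots,\phi_N$ such that $z^{-N/2}(a,b)^{\mathsf T}$ is the first column of

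$$
M=SZ_{\phi_1}SZ_{\phi_2}\cdots SZ_{\phi_N}.
$$

The ideal sequence is

$$
U=M\,Z_{\pi/2}\,Z_{\phi_N}S\cdots Z_{\phi_1}S .
$$

Its $2N-1$ delays have angles $\phi_1,\dots,\phi_{N-1},\,2\phi_N+\pi/2,\,\phi_{N-1},\dots,\phi_1$. Counting steps and delays gives Eq. (3).

The factors to the right of $Z_{\pi/2}$ equal $YM^\dagger Y$, so $U=-(MXM^\dagger)Y$. The operator $MXM^\dagger$ has the Bloch vector of $(a,b)$, whose $Z$ component is $\beta$ by Eq. (12). The off-diagonal part of $U$ in the $Z$ basis is therefore $i\beta X$, and

$$
U=Z_\alpha\,e^{iX\arcsin\beta(\Theta)}\,Z_\alpha , \tag{13}
$$

where $\alpha$ depends only on $\Theta$. Since $\Theta$ is the same for both SiV states, this phase creates no entanglement.

Finally, we bound the angles using the nonlinear Plancherel identity familiar from quantum signal processing [24]. Setting $z=0$ in the recursion gives $F(0)=\prod_k\cos\phi_k$. The mean value property of $\ln|F|$ gives $2\ln F(0)=\langle\ln(1+\beta)\rangle$, where the brackets average over $\Theta$. Since $\beta$ is odd,

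$$
\sum_k\sin^2\phi_k\le-\sum_k\ln\cos^2\phi_k=-\tfrac12\langle\ln(1-\beta^2)\rangle\le0.272w+0.51\epsilon^2 .
$$

The last step uses $-\ln(1-\beta^2)\le0.852$ on the two intervals, which occupy a fraction $2w/\pi$ of the circle. The Cauchy–Schwarz inequality then gives

$$
2+2\sum_k|\sin\phi_k|\le K. \tag{14}
$$

### Gate error

For either SiV state, a physical step is $QSQ^\dagger$, up to a sign common to both states. Here $Q=Q_zQ_y$, where $Q_y$ sets the tilt and $Q_z$ the azimuth.

With ideal delays, the nuclear propagator is $QU'Q^\dagger$. The operator $U'$ is obtained from $U$ by replacing $Z$ with $Q_y^\dagger ZQ_y$ in every factor $Z_\phi$. Each replacement costs at most $\lambda|\sin\phi|$, and removing the outer conjugation by $Q_y$ costs at most $\lambda$. By Eq. (14), the total is at most $K\lambda$.

Adding Eq. (11) over the delays shows that the physical propagator $U_j^s$ is within $\nu_j$ of $Q_zUQ_z^\dagger$. The constants in Eq. (5) leave room for one additional delay.

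For a spectator, Eq. (13) now places $U_j^s$ within $e_j=\epsilon_j+\nu_j$ of $V_j=Z_{2\alpha(\Theta_j)}$, which is independent of $s$. For the target, we replace $\kappa(x)$ and $\kappa(-x)$ by their mean, at a cost of at most $\mu_0/\sqrt2$. Then $U_0^s$ is within $e_0=\mu_0/\sqrt2+\nu_0$ of the corresponding branch $V_0^s$ of the desired gate.

Any $U,V\in\mathrm{SU}(2)$ satisfy

$$
\tfrac12\left(V^\dagger U+U^\dagger V\right)=\left(1-\tfrac12\|U-V\|^2\right)\mathbb 1 .
$$

Purify the unpolarized spectators, and take any pure state of the SiV, the target and a reference. In each SiV branch, the real part of the overlap between the actual and ideal outputs is a product of these scalar factors. For $\bar E\le1$, it is at least $1-\sum_je_j^2/2$. The output fidelity is thus at least $1-\bar E$ for every such input, which proves Eq. (4).

### Minimum gate duration

Let the spectator, labelled 1, have the same parallel coupling and transverse direction as the target, with $A_\perp=A_{\perp,0}+\xi$. Let $\mathcal U(\xi)$ be the three-spin propagator. Use the normalized Hilbert–Schmidt inner product, and let $\Pi$ project onto the operators $GV_1$, where $V_1$ is any operator on the spectator. The error is

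$$
E(\xi)=\big\langle\,\mathcal U(\bar\xi),\,(1-\Pi)\,\mathcal U(\xi)\big\rangle ,
$$

and this expression is an entire function of $\xi$. The term of $\mathcal H/\hbar$ that contains $\xi$ is $\pi\xi Z_eX_1/2$. Hence $\|\mathcal U(\xi)\|\le e^{\pi T|\mathrm{Im}\,\xi|/2}$ for any driving, and

$$
|E(\xi)|\le e^{\pi T|\mathrm{Im}\,\xi|}. \tag{15}
$$

At $\xi=0$, the propagator is symmetric under exchange of the nuclei. The known $z$-rotations can be removed from both nuclei without breaking this symmetry. Let $G'$ and $\Pi'$ be the exchanged versions of $G$ and $\Pi$.

Averaging $G^\dagger G'$ over the SiV state gives $(1+X_0X_1)/2$. Expanding normalized operators $V_1$ and $V_0$ in Pauli matrices then shows that $|\langle GV_1,G'V_0\rangle|\le1/2$. Therefore

$$
2[1-E(0)]=\langle\,\mathcal U,(\Pi+\Pi')\,\mathcal U\rangle\le1+\|\Pi\Pi'\|\le\tfrac32 ,
$$

so $E(0)\ge1/4$.

On the plane cut along the real rays $|\xi|\ge\delta$, consider the subharmonic function

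$$
L(\xi)=\ln|E(\xi)|-\pi T\,\mathrm{Re}\sqrt{\delta^2-\xi^2}.
$$

Substituting $\xi=\delta\sin t$, with $|\mathrm{Re}\,t|<\pi/2$, shows that $\mathrm{Re}\sqrt{\delta^2-\xi^2}\ge|\mathrm{Im}\,\xi|$. Thus $L\le0$ everywhere, and $L\le\ln E_*$ on the boundary segments $\delta\le|\xi|\le\Delta$.

The two-constants theorem [25] bounds $L(0)$ by $\ln E_*$ times the harmonic measure of these segments at the origin. The map $t=\delta/\xi$ sends the cuts to $[-1,1]$ and the origin to infinity, where the harmonic measure is $dt/(\pi\sqrt{1-t^2})$. The segments therefore have measure $\eta$. This gives $-\ln4-\pi\delta T\le\eta\ln E_*$, which is Eq. (6).

For a $\pi$-pulse sequence, the spectator generator in the frame rotating at $\omega$ is

$$
\frac\pi2\,\chi(t)\left[A_\parallel Z+(A_{\perp,0}+\xi)(X\cos\omega t-Y\sin\omega t)\right].
$$

Over one Larmor period, $|\int\chi e^{i\omega t}dt|\le\int|\cos\omega t|\,dt=2/(\pi f_\text{L})$. The propagator for that period thus has norm at most $1+|\mathrm{Im}\,\xi|/f_\text{L}+O(f_\text{L}^{-2})$, uniformly in $\chi$ and locally uniformly in $\xi$.

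Take any family of such sequences with durations at most $T$ and $f_\text{L}\to\infty$. By Eq. (15) and Montel's theorem, a subsequence of their error functions converges to an entire function. The limit obeys $|E(\xi)|\le e^{2T|\mathrm{Im}\,\xi|}$ and $E(0)\ge1/4$. Repeating the argument with $2T$ in place of $\pi T$ proves the lower bound in Eq. (7).

### Evaluation of the bounds

For the target, $x_0=0.0393$ and $y_0=0.1179$. Substitution in Eq. (9) gives $\sin(\theta_0/2)=0.2334$, $|v_z|\approx4\times10^{-4}$ for both SiV states, $\kappa(x_0)=0.695$ and $\kappa(-x_0)=0.642$. Thus $\tilde A_0=0.330$ MHz, $\lambda_0<0.002$ and $\mu_0<0.027$.

For the spectator, $|x|,y\le1/14$. Equations (2) and (10) give $\lambda<0.00395$ and $\tilde A<0.202$ MHz, so $\delta=0.125$ MHz is admissible.

The chosen parameters give $w=0.714$, $N=8$, $K<4.51$ and $\omega h<0.22$. It follows that $e_0<0.0344$ and $e_1<0.0314$, so $\bar E<2.2\times10^{-3}$. The blocks contain 128 pulses, and each of the 15 delays contains at most 30.

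### Nuclear initialization and phonon storage

SiV rotations and one intermediate delay turn two gates $G$ into $\exp[i\pi(X_eX_0+Y_eY_0)/4]$, up to known $z$-rotations. This operation exchanges the populations of the two spins. It transfers the full SiV state if the target is polarized.

The distance $\sqrt{1-\mathcal F}$ obeys the triangle inequality and does not increase under quantum channels [26]. Ideal gates leave the spectators unpolarized and uncorrelated, so the bound $\bar E$ applies to each gate in turn. The two-gate sequence is therefore within $2\sqrt{\bar E}$ of the ideal one, and its error is at most $4\bar E$.

The mechanical mode, with annihilation operator $\hat c$, couples through $\hbar g(\hat c\sigma_++\hat c^\dagger\sigma_-)$, where $\sigma_\pm$ act on the SiV. Cycle the SiV rapidly through the frames $\mathbb 1,X_e,\mathbb 1,Y_e$ for equal times. This averages $Z_e$ to zero and $\sigma_\pm$ to $\sigma_\pm/2$, so the nuclei precess freely.

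Put $\cos\vartheta=\Gamma/2g$ and $\Omega=(g/2)\sin\vartheta$. The amplitude for absorbing the phonon has magnitude $e^{-\Gamma t/4}\sin(\Omega t)/\sin\vartheta$. At $t=\vartheta/\Omega\le\pi/g$, it is at least $e^{-\pi\Gamma/4g}$. The transfer is an amplitude-damping channel, so its fidelity is at least $e^{-\pi\Gamma/2g}\ge1-\pi\Gamma/2g$ for every input. The triangle inequality gives Eq. (8).
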